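\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}: {\it #2}\par\medskip}
\newcommand{\pf}[1]{\medskip\noindent Proof of {\bf #1}:\par}
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
\bf The $L^2$-norm of periodizations at and beyond the Stein--Tomas exponent
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $d\ge4$. We prove that, up to a term $\|f\|_p$, the $L^2(\R^d)$-norm of $f$ is equivalent to the $L^2([0,1]^d\times SO(d))$-norm, modulo constants, of its periodizations exactly when $1\le p\le\frac{2d+2}{d+3}$. This answers a question of Kovrijkine. The estimate of $\|f\|_2$ by the periodizations remains true for all $p<\frac{10d-6}{5d+2}$, and it is false for $\frac{2d}{d+1}\le p<2$.
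\end{abstract}

\head{0. Introduction.}

For $f\in L^1(\R^d)$ and a rotation $\rho\in SO(d)$ consider the periodization
$$g_\rho(x)=\sum_{\nu\in\Z^d}f(\rho(x-\nu)).$$
We measure this family, with and without its constant term, by
$$G^2=\int_{SO(d)}\|g_\rho\|_{L^2([0,1]^d)}^2\,d\rho,\qquad
G_0^2=\int_{SO(d)}\|g_\rho-\hat g_\rho(0)\|_{L^2([0,1]^d)}^2\,d\rho .$$
Thus $G_0\le G$. We ask for which $p$ the quantities $G_0$ and $\|f\|_2$ control each other up to an error $\|f\|_p$.

The subject comes from the Steinhaus tiling problem. In that context M.~Kolountzakis and T.~Wolff (\cite{KW}, Theorem 1) showed that for $d\ge3$ an integrable function with constant periodizations is continuous. O.~Kovrijkine (\cite{K1}, Theorems 2 and 2$'$) proved the inequalities (\ref{direct}) and (\ref{inverse}) below for $1\le p<\frac{2d}{d+2}$, the first for $d\ge4$ and the second for $d\ge5$. He showed that (\ref{inverse}) fails above the Stein--Tomas exponent $\frac{2d+2}{d+3}$, and asked whether both hold for $\frac{2d}{d+2}\le p<\frac{2d+2}{d+3}$. In that range he obtained them conditionally on the exponent pair conjecture, and with a weight $\max(1,|x|)^\epsilon$ inside the $L^p$-norm. The sequel \cite{K2} also stops at $\frac{2d}{d+2}$, and we know of no later improvement.

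Our results need neither the conjecture nor the weight.

\stmt{Theorem 1}{let $d\ge4$, $1\le p<\frac{10d-6}{5d+2}$ and $f\in L^1(\R^d)\cap L^p(\R^d)$. If $G_0<\infty$, then $f\in L^2(\R^d)$ and
\begin{equation}\|f\|_2\le C_{d,p}\,(G_0+\|f\|_p).\label{direct}\end{equation}}

The inverse theorem holds in the whole possible range, including the endpoint. It also holds in dimension four, where \cite{K1} has a doubly logarithmic loss even for $p=1$.

\stmt{Theorem 1$'$}{let $d\ge4$, $1\le p\le\frac{2d+2}{d+3}$ and $f\in L^1(\R^d)\cap L^2(\R^d)$. Then
\begin{equation}G_0\le C_d\,(\|f\|_2+\|f\|_p).\label{inverse}\end{equation}}

Since $\frac{2d+2}{d+3}<\frac{10d-6}{5d+2}$, these theorems and the example from \cite{K1}, recalled at the end of Section 4, give the following.

\stmt{Corollary}{let $d\ge4$ and $1\le p\le2$. The quantities $G_0+\|f\|_p$ and $\|f\|_2+\|f\|_p$ are equivalent on $L^1\cap L^p$ if and only if $p\le\frac{2d+2}{d+3}$.}

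Theorem 1 has an obstruction of its own.

\stmt{Theorem 2}{let $d\ge3$ and $\frac{2d}{d+1}\le p<2$. There are Schwartz functions $f$ with $g_\rho\equiv0$ for every $\rho$ and with $\|f\|_2/\|f\|_p$ arbitrarily large.}

So the range of (\ref{direct}) grows from $p<2-\frac4{d+2}$ to $p<2-\frac2{d+2/5}$, and it cannot reach $2-\frac2{d+1}$. We do not decide (\ref{direct}) between the last two exponents.

As in \cite{KW} and \cite{K1}, we apply Poisson summation in the variable $|\xi|^2$. This produces the multipliers $e^{2\pi i\nu|\xi|^2}$, $\nu\in\Z$. Estimating them one at a time gives the exponent $\frac{2d}{d+2}$. To go further one needs cancellation in the sum over $|\nu|\sim T$, and pointwise square root cancellation in the kernel is out of reach. We show instead that the part of the output which exceeds the square root bound is small in $L^2$. This is done on the line in Section 1 and carried to $\R^d$ in Section 2. The theorems are deduced in Sections 3--5.

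We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)dx$, and $m(D)$ is the operator with multiplier $m$. The parameters $N,T,L$ run over $1,2,4,\dots$. A function is {\it uniformly smooth} if each of its derivatives is bounded independently of all parameters. Constants in $\lesssim$ and $\sim$ may depend on such bounds, on $d$, on the Lebesgue exponents and on an arbitrarily small $\epsilon>0$. We will often use the Poisson kernel
$$h_T(\tau)=\sum_{\nu\in\Z}e^{-|\nu|/T}e(\nu\tau)\sim T\,(1+T\,{\rm dist}(\tau,\Z))^{-2}.$$
It satisfies
\begin{equation}h_T(\tau)\lesssim(1+T|\tau-\tau'|)^2\,h_T(\tau').\label{slow}\end{equation}
If $c$ is uniformly smooth and supported in $[-2,2]$, then Poisson summation gives
\begin{equation}\Big|\sum_\nu c(\nu/T)e(\nu\tau)\Big|\lesssim h_T(\tau).\label{maj}\end{equation}

\head{1. Case of the line.}

Fix $N,T$ and put $\ell=NT/100$. Let $b(t,\sigma)$ be uniformly smooth and supported in $\{\frac12\le|t|\le2,\ \frac14\le|\sigma|\le2\}$. For $\xi\in\R$ and $u\in L^2(\R)$ define
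\begin{equation}m(\xi)=\sum_{\nu\in\Z}b(\nu/T,\xi/N)\,e(\nu\xi^2),\label{m}\end{equation}
$$H(u)=\|u\|_2^2+\int_{N/4\le|\xi|\le2N}h_T(\xi^2)|\hat u(\xi)|^2d\xi .$$
By (\ref{maj}) and $h_T\lesssim T$,
\begin{equation}|\la m(D)u,w\ra|^2\lesssim H(u)H(w),\quad \|m(D)u\|_2^2\lesssim TH(u),\quad H(u)\lesssim T\|u\|_2^2.\label{H}\end{equation}

Let $a$ be uniformly smooth and supported in $\frac18\le|\sigma|\le4$. For an integer $\nu\ne0$ put $K_\nu(s)=\int a(\xi/N)e(s\xi+\nu\xi^2)d\xi$. This is the convolution of $N\check a(Ns)$ with $c_\pm|\nu|^{-1/2}e(-s^2/4\nu)$, where $\pm$ is the sign of $\nu$. Hence
\begin{equation}K_\nu(s)=|\nu|^{-1/2}e\Big(-\frac{s^2}{4\nu}\Big)A_\nu\Big(\frac s{N\nu}\Big),\qquad |A_\nu|+|A_\nu'|\lesssim1,\label{ker}\end{equation}
with $A_\nu(y)=c_\pm\int e(\frac{yt}2-\frac{t^2}{4\nu N^2})\check a(t)dt$. Two integrations by parts give
\begin{equation}|K_\nu(s)|\lesssim N(N^2|\nu|+N|s|)^{-2}\quad\mbox{if }|s|\notin[N|\nu|/8,\,16N|\nu|].\label{tail}\end{equation}

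The first lemma is modelled on the Hal\'asz--Montgomery method with Huxley's subdivision \cite{Hu}, from the theory of large values of Dirichlet polynomials.

\stmt{Lemma 1}{if $w\in L^2(\R)$ is supported in an interval of length $100NT$, then
$$H(w)\lesssim\|w\|_2^2+T^{1/3}\|w\|_1^{4/3}\|w\|_2^{2/3}.$$}

\pf{Lemma 1}
Choose $0\le a\le1$ with $a=1$ on $\frac14\le|\sigma|\le2$. Using (\ref{ker}) for $|\nu|\le8|s|/N$ and (\ref{tail}) for the other $\nu$, we get
$$\sum_{\nu\ne0}|K_\nu(s)|\lesssim(1+|s|/N)^{1/2}.$$
Cut the interval into $M$ equal parts $I$, where $1\le M\le T$, and let $w_I=w1_I$. Expanding $h_T$ in its Fourier series gives
$$H(w_I)\le2\|w_I\|_2^2+\sum_{\nu\ne0}|\la K_\nu*w_I,w_I\ra|\lesssim\|w_I\|_2^2+(T/M)^{1/2}\|w_I\|_1^2.$$
Since $H^{1/2}$ is a norm, it follows that
$$H(w)\lesssim M\|w\|_2^2+(T/M)^{1/2}\|w\|_1^2.$$
By (\ref{H}) this is true for $M>T$ too. Take $M=\lceil T^{1/3}(\|w\|_1/\|w\|_2)^{4/3}\rceil$.\done

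The next lemma is not needed for Theorem 1$'$. It uses a theorem of O.~Robert and P.~Sargos (\cite{RS}, Theorem 2): for fixed real $r\ne0,1$, the number of integer quadruples in $(X,2X]^4$ with $|\nu_1^r-\nu_2^r+\nu_3^r-\nu_4^r|\le\delta X^r$ is $O_{r,\epsilon}(X^{2+\epsilon}+\delta X^{4+\epsilon})$.

\stmt{Lemma 2}{let $u$ be supported in $4\ell\le|y|\le5000\ell$, with $\|u\|_2\le1$ and $\kappa=\|u\|_1^2\le1$. Then
$$\int_0^\ell|m(D)u|^4\lesssim T^\epsilon(T\kappa+T^2\kappa^{5/3}).$$}

\pf{Lemma 2}
By the triangle inequality we may restrict $\nu$ in (\ref{m}) to one of the four ranges $\pm(T/2,T]$, $\pm(T,2T]$. Cut $[-5000\ell,5000\ell]$ into $M$ equal parts $I$, where $1\le M\le T$. Fix $I$ and put $v_\nu=K_\nu*u_I$, where now $a=b(\nu/T,\cdot)$. Then
$$\int_0^\ell\Big|\sum_\nu v_\nu\Big|^4=\sum_{\nu_1,\dots,\nu_4}Q,\qquad Q=\int_0^\ell v_{\nu_1}\bar v_{\nu_2}v_{\nu_3}\bar v_{\nu_4}.$$
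Let $\alpha=\frac1{\nu_1}-\frac1{\nu_2}+\frac1{\nu_3}-\frac1{\nu_4}$. By the quoted theorem with $r=-1$,
\begin{equation}\#\{(\nu_1,\dots,\nu_4):|\alpha|\le\Delta\}\lesssim T^{5+\epsilon}\Delta\qquad\mbox{for }\Delta\ge T^{-3}.\label{count}\end{equation}

If $|\alpha|\le T^{-3}$, we estimate two factors in $L^\infty$ and two in $L^2$. This gives $|Q|\lesssim T^{-1}\|u_I\|_1^2\|u_I\|_2^2$.

For the other quadruples we insert (\ref{ker}) and integrate first in $s\in[0,\ell]$, with $y_1,\dots,y_4$ fixed in the support of $u_I$. The amplitude has supremum and total variation $O(T^{-2})$. The phase is $\Phi(s)=\sum_j(-1)^j(s-y_j)^2/4\nu_j$, and
$$\Phi''=-\frac\alpha2,\qquad\Phi'(s)=-\frac\alpha2(s-y_1)+O(N/M),\qquad|s-y_1|\ge3\ell.$$
Van der Corput's second derivative test gives $|Q|\lesssim T^{-2}|\alpha|^{-1/2}\|u_I\|_1^4$. If $|\alpha|>C/(TM)$ with $C$ large, then $|\Phi'|\gtrsim|\alpha|NT\ge|\alpha|T$, and the first derivative test gives $|Q|\lesssim T^{-3}|\alpha|^{-1}\|u_I\|_1^4$.

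Now sum over dyadic ranges of $|\alpha|$, using (\ref{count}). The range $T^{-3}<|\alpha|\le C/(TM)$ contributes $O(T^{5/2+\epsilon}M^{-1/2}\|u_I\|_1^4)$. Larger $|\alpha|$ contribute $O(T^{2+\epsilon}\|u_I\|_1^4)$, which is no more because $M\le T$. Therefore
$$\|m(D)u_I\|_{L^4[0,\ell]}\lesssim T^\epsilon\big(T^{1/4}\|u_I\|_1^{1/2}\|u_I\|_2^{1/2}+T^{5/8}M^{-1/8}\|u_I\|_1\big).$$
We have $\sum_I\|u_I\|_1^{1/2}\|u_I\|_2^{1/2}\le M^{1/4}\|u\|_1^{1/2}\|u\|_2^{1/2}$, so summing over $I$ gives
$$\int_0^\ell|m(D)u|^4\lesssim T^\epsilon(TM\kappa+T^{5/2}M^{-1/2}\kappa^2).$$
Take $M=\lceil T\kappa^{2/3}\rceil$.\done

The trivial bound for $m(D)u$ is $T^{1/2}\|u\|_1$, and square root cancellation would give about $\|u\|_1$. The following lemma controls the values in between.

\stmt{Lemma 3}{let $u\in L^1(\R)\cap L^2(\R)$, $0<B\le\sqrt T$, and
$$\Omega=\Big\{s:\ |m(D)u(s)|>2B\int_{|s-y|\ge\ell}|u(y)|dy\Big\}.$$
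Then
\begin{align}
\int_\Omega|m(D)u|^2&\lesssim T^2B^{-2}\|u\|_2^2,\label{one}\\
\int_\Omega|m(D)u|^2&\lesssim T^{7/4+\epsilon}B^{-5/2}\int(1+h_T(\xi^2))|\hat u(\xi)|^2d\xi.\label{two}
\end{align}}

\pf{Lemma 3}
Suppose first that $u\ne0$ is supported in $4\ell\le|y|\le5000\ell$. Put $\lambda=B\|u\|_1$. Let $w$ be the restriction of $m(D)u$ to the set of $s\in[0,\ell]$ where $|m(D)u(s)|>\lambda$, and let $\mu=\|w\|_2^2$. We claim that
\begin{equation}\mu\lesssim T^2B^{-2}\|u\|_2^2,\qquad\mu\lesssim T^{7/4+\epsilon}B^{-5/2}H(u).\label{local}\end{equation}
For $B\le1$ both follow from (\ref{H}), so let $1\le B\le\sqrt T$. Since $\|w\|_1\le\mu/\lambda$, Lemma 1 and (\ref{H}) give
$$\mu^2=|\la m(D)u,w\ra|^2\lesssim H(u)\big(\mu+T^{1/3}\lambda^{-4/3}\mu^{5/3}\big).$$
With $\kappa=\|u\|_1^2$ this implies
\begin{equation}\mu\lesssim H(u)+TB^{-4}\kappa^{-2}H(u)^3.\label{mu}\end{equation}

For the first claim normalize $\|u\|_2=1$. By Lemma 1, $H(u)\lesssim1+T^{1/3}\kappa^{2/3}$. If $\kappa\le T^{-1/2}$, then $\mu\lesssim TH(u)\lesssim T$. Otherwise $H(u)^3\lesssim T\kappa^2$, and (\ref{mu}) together with $H(u)\lesssim T$ gives $\mu\lesssim T+T^2B^{-4}$. In both cases $\mu\lesssim T^2B^{-2}$.

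For the second claim normalize $H(u)=1$, so that $\|u\|_2\le1$. Note that $1\le TB^{-2}\le T^{7/4}B^{-5/2}$. If $\kappa\ge1$, then (\ref{mu}) suffices. If $\kappa<1$, we combine (\ref{mu}) with $\mu\le\lambda^{-2}\int_0^\ell|m(D)u|^4$ and Lemma 2:
$$\mu\lesssim T^\epsilon\Big(TB^{-2}+\min\big(TB^{-4}\kappa^{-2},\,T^2B^{-2}\kappa^{2/3}\big)\Big).$$
The minimum is at most the geometric mean with weights $\frac14,\frac34$, which is $T^{7/4}B^{-5/2}$. This proves (\ref{local}).

Now let $u$ be arbitrary. Take a smooth $\phi$ with $0\le\phi\le1$, supported in $4\le|y|\le5000$ and equal to $1$ for $5\le|y|\le4000$. For $j\in\Z$ put $u_j(y)=\phi(y/\ell-j)u(y)$. Let $K'$ be the part of the kernel of $m(D)$ lying outside $NT/16\le|s|\le32NT$. By (\ref{tail}), $\|K'\|_1\lesssim1$. On $J_j=[j\ell,(j+1)\ell]$ we have
$$|m(D)u|\le|m(D)u_j|+|K'|*|u|.$$
Thus at each point of $\Omega\cap J_j$ either $|m(D)u|\le2|K'|*|u|$, or
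$$2B\|u_j\|_1<|m(D)u|\le2|m(D)u_j|.$$
Consequently $\int_\Omega|m(D)u|^2\lesssim\|u\|_2^2+\sum_j\mu_j$, where $\mu_j$ is the quantity $\mu$ for $u_j(\cdot+j\ell)$. Since $\sum_j\|u_j\|_2^2\lesssim\|u\|_2^2$, we obtain (\ref{one}).

For (\ref{two}), observe that the numbers $\hat u_j(\xi)=\int\hat u(\xi-y/\ell)\hat\phi(y)e(-jy)dy$ are the Fourier coefficients of the periodization of $\hat u(\xi-y/\ell)\hat\phi(y)$. By Parseval and Cauchy--Schwarz,
$$\sum_j|\hat u_j(\xi)|^2\lesssim\int|\hat u(\xi-y/\ell)|^2|\hat\phi(y)|dy.$$
For $|\xi|\le2N$, (\ref{slow}) gives $h_T(\xi^2)\lesssim(1+|y|)^4h_T((\xi-y/\ell)^2)$. Hence $\sum_jH(u_j)\lesssim\int(1+h_T(\xi^2))|\hat u|^2$, and (\ref{two}) follows.\done

\head{2. Case of $\R^d$, $d\ge3$.}

Fix an even smooth $\chi$ with $0\le\chi\le1$, supported in $\frac12\le|t|\le2$, such that $\sum_T\chi(t/T)=1$ for $|t|\ge1$. Put $\beta(\xi)=\sum_N\chi(|\xi|/N)$. Then $0\le\beta\le1$, $\beta=0$ near the origin, and $\beta=1$ for $|\xi|\ge1$. Let $S_T$ be the operator with multiplier
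$$\beta(\xi)\sum_\nu\chi(\nu/T)e^{-|\nu|/L}e(\nu|\xi|^2).$$
All estimates will be uniform in $L$, which we omit from the notation. We have
\begin{equation}\beta(D)h_L(|D|^2)=\beta(D)+\sum_TS_T.\label{dec}\end{equation}
By (\ref{maj}), the multiplier of $S_T$ is $O(\beta(\xi)h_T(|\xi|^2))$, so
\begin{equation}\|S_Tf\|_2^2\lesssim T\int\beta(\xi)h_T(|\xi|^2)|\hat f(\xi)|^2d\xi\lesssim T^2\|f\|_2^2.\label{L2}\end{equation}
The kernel of $e(\nu|D|^2)$ has modulus $|2\nu|^{-d/2}$, and $\beta(D)$ is bounded on $L^1$. Writing $\|f\|_*=\|f\|_1+\|f\|_2$, we get for $d\ge3$
\begin{equation}\|S_Tf\|_\infty\lesssim T^{1-d/2}\|f\|_1,\qquad\int h_T(|\xi|^2)|\hat f(\xi)|^2d\xi\lesssim\|f\|_*^2.\label{disp}\end{equation}

We pass from the line to $\R^d$ by an angular decomposition of the kind used for Bochner--Riesz means \cite{F}.

\stmt{Lemma 4}{let $f\in L^1(\R^d)\cap L^2(\R^d)$ and $B>0$. Then $S_Tf=F_1+F_2$, where
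$$\|F_1\|_\infty\lesssim BT^{-\frac{d-1}2}\|f\|_1,\qquad
\|F_2\|_2^2\lesssim\min\big(T^2B^{-2}\|f\|_2^2,\ T^{7/4+\epsilon}B^{-5/2}\|f\|_*^2\big).$$}

\pf{Lemma 4}
If $B>\sqrt T$, take $F_2=0$ and use (\ref{disp}). Assume $B\le\sqrt T$.

For $\omega\in S^{d-1}$ write $x=s\omega+z$ and $\xi=\xi_1\omega+\xi'$, with $z,\xi'\perp\omega$. Put $R=N\sqrt T$. Fix a smooth $\psi\ge0$ supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$. By rotation invariance the number $c_N$ defined by
$$c_N\int_{S^{d-1}}\psi(R^2|\xi'|^2/|\xi|^2)d\omega=1$$
does not depend on $\xi\ne0$, and $c_N\sim R^{d-1}$. Inserting this identity into the $N$-th term of $\beta$, we get $S_T=\sum_Nc_N\int S_{N,\omega}\,d\omega$. Here $S_{N,\omega}$ has the multiplier $\sum_\nu b(\nu/T,\xi_1/N,\sqrt T\xi')e(\nu\xi_1^2)$, with
$$b(t,\sigma,\zeta)=\chi(t)e^{-T|t|/L}e(t|\zeta|^2)\chi(r)\psi(|\zeta|^2/r^2),\qquad r^2=\sigma^2+|\zeta|^2/R^2.$$
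On the support of $b$ we have $\frac12\le r\le2$ and $|\zeta|^2\le r^2/2$, hence $\frac14\le|\sigma|\le2$ and $|\zeta|\le2$. In particular $b$ is uniformly smooth.

Define on $\omega^\perp$ the weight
$$W(z)=T^{-\frac{d-1}2}(1+|z|/\sqrt T)^{-d}.$$
Then $\int W\sim1$ and $W*W\lesssim W$. The function $W(z)^{-1}\int b(t,\sigma,\sqrt T\xi')e(z\cdot\xi')d\xi'$ is uniformly smooth in $(t,\sigma)$, uniformly in $z$. Therefore
\begin{equation}S_{N,\omega}u(\cdot,z)=\int W(z-z')\,m_{z-z'}(D)[u(\cdot,z')]\,dz',\label{fib}\end{equation}
where every $m_z$ has the form (\ref{m}).

Let $a$ be as in the proof of Lemma 1, and let $a_0$ be smooth, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Define $\eta=\eta_{N,\omega}$ by $\hat\eta(\xi)=a(\xi_1/N)a_0(\sqrt T|\xi'|)$. Then
$$S_{N,\omega}f=\eta*S_{N,\omega}(\eta*f),\qquad|\eta(x)|\lesssim N(1+N|s|)^{-d-1}W(z).$$
On the support of $\hat\eta$ we have $|\xi|\sim N$ and $|\xi'|/|\xi|\lesssim1/R$. Hence
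\begin{equation}\sum_Nc_N\int|\hat\eta_{N,\omega}(\xi)|^2d\omega\lesssim1.\label{orth}\end{equation}

In (\ref{fib}) take $u=\eta*f$. Split each function $m_{z-z'}(D)[u(\cdot,z')]$ into its parts off and on the corresponding set $\Omega$ of Lemma 3. This gives $S_{N,\omega}u=V_1+V_2$, where
$$|V_1|\lesssim B\,\big(1_{|s|\ge\ell}W(z)\big)*|\eta|*|f|.$$
By Cauchy--Schwarz in $z'$ and Lemma 3,
$$\|V_2\|_2^2\lesssim\min\Big(T^2B^{-2}\int|\hat\eta\hat f|^2,\ \ T^{7/4+\epsilon}B^{-5/2}\int(1+h_T(|\xi|^2))|\hat\eta\hat f|^2\Big).$$
Here we replaced $h_T(\xi_1^2)$ by $h_T(|\xi|^2)$, using (\ref{slow}) and the bound $T|\xi'|^2\le9$ on the support of $\hat\eta$. Put
$$F_i=\sum_Nc_N\int\eta*V_i\,d\omega,\qquad i=1,2.$$
Cauchy--Schwarz on the Fourier side and (\ref{orth}) give $\|F_2\|_2^2\lesssim\sum_Nc_N\int\|V_2\|_2^2d\omega$. Both bounds for $F_2$ now follow from (\ref{orth}) and (\ref{disp}).

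Since $N\ell\sim R^2$, the decay of $\eta$ gives $|\eta*V_1|\lesssim B\,Y_{N,\omega}*|f|$, where
$$Y_{N,\omega}(x)=\big(1_{|s|\ge\ell/2}+R^{-2d}\big)W(z).$$
Fix $x\ne0$. The indicator vanishes unless $N\lesssim|x|/T$. Moreover $|z|=|x|\sin\vartheta$, where $\vartheta$ is the angle between $x$ and $\omega$, and so $\int W(z)d\omega\lesssim|x|^{1-d}$. Therefore
$$\sum_Nc_N\int Y_{N,\omega}(x)d\omega\lesssim\sum_{N\lesssim|x|/T}\Big(\frac{N\sqrt T}{|x|}\Big)^{d-1}+T^{-\frac{d-1}2}\sum_NR^{-d-1}\lesssim T^{-\frac{d-1}2}.$$
This gives the bound for $F_1$.\done

\head{3. Case $1\le p<\frac{10d-6}{5d+2}$.}

For $u,f\in L^1(\R^d)$ and $\tau>0$ put
$$\theta_{u,f}(\tau)=\frac12\tau^{\frac d2-1}\int_{S^{d-1}}\hat u(\sqrt\tau\omega)\overline{\hat f(\sqrt\tau\omega)}\,d\omega,\qquad\theta_f=\theta_{f,f}.$$
This continuous function is the density of $\hat u\bar{\hat f}\,d\xi$ in the variable $\tau=|\xi|^2$. The dilations $f^{(k)}(x)=k^{-d/4}f(x/\sqrt k)$ preserve inner products, and
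\begin{equation}\theta_{u^{(k)},f^{(k)}}(\tau)=k\,\theta_{u,f}(k\tau).\label{scale}\end{equation}

Let $r_d(n)$ be the number of $\nu\in\Z^d$ with $|\nu|^2=n$. Since $\hat g_\rho(\nu)=\hat f(\rho\nu)$, Parseval's identity gives, as in \cite{K1},
\begin{equation}G_0^2=\frac2{|S^{d-1}|}\sum_{n\ge1}r_d(n)n^{1-\frac d2}\theta_f(n).\label{G}\end{equation}
We use the classical facts (see \cite{Gr})
\begin{equation}r_d(n)\sim n^{\frac d2-1}\quad(d\ge5),\qquad r_4(n)=8\sum_{k\mid n,\ 4\nmid k}k.\label{r}\end{equation}

\stmt{Lemma 5}{let $d\ge3$ and $\frac{10d-6}{5d-8}<q\le\infty$. For $u\in L^1\cap L^2$ the operator $E_L=\beta(D)h_L(|D|^2)-1$ satisfies, uniformly in $L$,
$$\|E_Lu\|_q\lesssim\|u\|_1^{1-2/q}\|u\|_*^{2/q}.$$}

\pf{Lemma 5}
Let $u\ne0$ and put $\lambda_T=T^{\frac3{10}-\frac{d-1}2}\|u\|_1$. Given $\lambda>0$, apply Lemma 4 with $B=c\lambda T^{\frac{d-1}2}/\|u\|_1$, where the constant $c$ is so small that $\|F_1\|_\infty\le\lambda/2$. Then $|S_Tu|\le2|F_2|$ wherever $|S_Tu|>\lambda$. Also $\|S_Tu\|_2^2\lesssim T\|u\|_*^2$, by (\ref{L2}) and (\ref{disp}). Hence
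$$\int_{|S_Tu|>\lambda}|S_Tu|^2\lesssim T^{1+\epsilon}\min\big(1,(\lambda_T/\lambda)^{5/2}\big)\|u\|_*^2.$$
Multiply by $\lambda^{q-3}$ and integrate in $\lambda$. For $2<q<\frac92$ we obtain
$$\|S_Tu\|_q^q\lesssim T^{1+\epsilon-(q-2)\frac{5d-8}{10}}\|u\|_1^{q-2}\|u\|_*^2.$$
The power of $T$ is negative if $q>\frac{10d-6}{5d-8}$ and $\epsilon$ is small. Note that $\frac{10d-6}{5d-8}<\frac92$. By H\"older's inequality and the first bound in (\ref{disp}), it follows that for every $q$ in the lemma there is $\delta>0$ with
$$\|S_Tu\|_q\lesssim T^{-\delta}\|u\|_1^{1-2/q}\|u\|_*^{2/q}.$$
Finally $\|(\beta(D)-1)u\|_q\lesssim\|u\|_1$, because $\beta-1\in C_c^\infty$. Sum over $T$ in (\ref{dec}).\done

\pf{Theorem 1}
The assumption on $p$ says that Lemma 5 applies with $q=p'$. Let $\hat u\in C_c^\infty(\R^d)$. The Poisson kernel is an approximate identity on $\R/\Z$, so
$$\lim_{L\to\infty}\la E_Lu,f\ra=\sum_{n\ge1}\theta_{u,f}(n)-\la u,f\ra.$$
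By Lemma 5 this is $O(\|u\|_*\|f\|_p)$. Apply this to $u^{(k)},f^{(k)}$ with $k=2$ and $k=4$, divide by $k$ and subtract. By (\ref{scale}),
\begin{equation}\Big|\sum_{n\equiv2\ ({\rm mod}\ 4)}\theta_{u,f}(n)-\frac14\la u,f\ra\Big|\lesssim\|u\|_*\|f\|_p.\label{prog}\end{equation}
By (\ref{G}) and (\ref{r}), the sum of $\theta_f(n)$ over $n\equiv2\pmod4$ is $O(G_0^2)$. Letting $T\to\infty$ in (\ref{disp}) shows that $\sum_n\theta_u(n)\lesssim\|u\|_*^2$. So Cauchy--Schwarz and (\ref{prog}) give
$$|\la u,f\ra|\lesssim\|u\|_*X,\qquad X=G_0+\|f\|_p.$$
Such $u$ are dense in $L^1\cap L^2$. By duality $f=f_2+f_\infty$, with $\|f_2\|_2\le CX$ and $\|f_\infty\|_\infty\le CX$. Where $|f|>2CX$ we have $|f|\le2|f_2|$. Elsewhere $|f|^2\le(2CX)^{2-p}|f|^p$. Integrating, we get $\|f\|_2^2\lesssim X^2$.\done

\head{4. Case $p=\frac{2d+2}{d+3}$.}

Put $p_0=\frac{2d+2}{d+3}$ and $\gamma=\frac1{p_0}-\frac12=\frac1{d+1}$. The next lemma is an endpoint restriction estimate for all the spheres $|\xi|^2=n$ together. The summation in its proof follows the scheme of Keel and Tao \cite{KT}; see also Bak and Seeger \cite{BS}.

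\stmt{Lemma 6}{if $d\ge4$ and $f\in L^1\cap L^2$, then
$$\sum_{n\ge1}\theta_f(n)\lesssim\|f\|_2^2+\|f\|_{p_0}^2.$$}

\pf{Lemma 6}
Let $Q_L(u,w)=\la\beta(D)h_L(|D|^2)u,w\ra$. Since $\theta_f$ is continuous and nonnegative, $\sum_n\theta_f(n)\le\liminf_{L\to\infty}Q_L(f,f)$. So it suffices to bound $Q_L(f,f)$ uniformly in $L$.

Let $f^*$ be the decreasing rearrangement of $|f|$. Let $f_0$ be the restriction of $f$ to $\{|f|>f^*(1)\}$, and for $j\ge1$ let $f_j$ be its restriction to $\{f^*(2^j)<|f|\le f^*(2^{j-1})\}$. Then $f=\sum_{j\ge0}f_j$ in $L^2$, and $f_j$ vanishes outside a set of measure $2^j$. As $p_0\le2$,
\begin{equation}\sum_{j\ge0}2^{2j\gamma}\|f_j\|_2^2\le\|f\|_2^2+\sum_{j\ge1}\big(2^{j/p_0}f^*(2^{j-1})\big)^2\lesssim\|f\|_2^2+\|f\|_{p_0}^2.\label{atoms}\end{equation}

Fix $i\le j$ and put $T_0=2^{(i+j)\gamma}$. By Lemma 4, for every $B>0$,
$$|\la S_Tf_i,f_j\ra|\lesssim\big(BT^{-\frac{d-1}2}2^{\frac{i+j}2}+TB^{-1}\big)\|f_i\|_2\|f_j\|_2.$$
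For the best $B$ the bracket equals $2T_0(T_0/T)^{(d-3)/4}$. Since $d\ge4$,
\begin{equation}|\la S_Tf_i,f_j\ra|\lesssim T_0(T_0/T)^{1/4}\|f_i\|_2\|f_j\|_2\qquad\mbox{for }T\ge T_0.\label{large}\end{equation}
First take $j=i$. In (\ref{dec}) use (\ref{large}) for $T\ge T_0$, and $\|S_Tf_i\|_2\lesssim T\|f_i\|_2$ for $T<T_0$. We get
$$Q_L(f_i,f_i)\lesssim2^{2i\gamma}\|f_i\|_2^2\qquad\mbox{for every }L.$$
In particular this bounds $Q_T(f_i,f_i)$, which is the integral in (\ref{L2}). Thus $\|S_Tf_i\|_2\lesssim T^{1/2}2^{i\gamma}\|f_i\|_2$, and for all $i\le j$ and all $T$
\begin{equation}|\la S_Tf_i,f_j\ra|\lesssim T_0(T/T_0)^{1/2}2^{-(j-i)\gamma/2}\|f_i\|_2\|f_j\|_2.\label{small}\end{equation}
Now use (\ref{small}) for $T\le2^{2(j-i)\gamma/3}T_0$ and (\ref{large}) for larger $T$. The term $\beta(D)$ in (\ref{dec}) contributes at most $\|f_i\|_2\|f_j\|_2$, and $1\le2^{-(j-i)\gamma}T_0$. Altogether
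$$|Q_L(f_i,f_j)|\lesssim2^{-|i-j|\gamma/6}\,\big(2^{i\gamma}\|f_i\|_2\big)\big(2^{j\gamma}\|f_j\|_2\big).$$
By symmetry this holds for all $i,j$. Sum it by Schur's test and apply (\ref{atoms}).\done

\pf{Theorem 1$'$}
For $p\le p_0$ we have $\|f\|_{p_0}\le\|f\|_p+\|f\|_2$, so we may take $p=p_0$. If $d\ge5$, the theorem follows from (\ref{G}), (\ref{r}) and Lemma 6.

If $d=4$, then $r_4(n)\le8n\sum_{k\mid n}k^{-1}$ and $\|f^{(k)}\|_{p_0}^2=k^{4/5}\|f\|_{p_0}^2$. By (\ref{scale}) and Lemma 6 applied to $f^{(k)}$,
$$G_0^2\lesssim\sum_{k\ge1}\frac1k\sum_{n\ge1}\theta_f(kn)\lesssim\sum_{k\ge1}\frac{\|f\|_2^2+k^{4/5}\|f\|_{p_0}^2}{k^2}\lesssim\|f\|_2^2+\|f\|_{p_0}^2.$$\done

\noindent{\bf Remark}: The necessity in the Corollary is Knapp's example, as used in \cite{K1}. Let $\hat f$ be a bump function adapted to a $\delta^2\times\delta\times\dots\times\delta$ box tangent to the unit sphere. Then $G_0^2\gtrsim\delta^{d-1}$, while $\|f\|_2^2\sim\delta^{d+1}$ and $\|f\|_p^2\sim\delta^{2(d+1)/p'}$. Letting $\delta\to0$, we see that (\ref{inverse}) forces $p\le p_0$.

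\head{5. Case $\frac{2d}{d+1}\le p<2$.}

\pf{Theorem 2}
Take $u\ne0$ with $\hat u\in C_c^\infty(\R^d\setminus\{0\})$. Since $p<2$, a dilation makes $\|u\|_2/\|u\|_p$ as large as we wish. So it is enough to approximate $u$ in $L^p\cap L^2$ by Schwartz functions with vanishing periodizations. Constants below may depend on $u$. Put
$$u_T=\Big(\sum_\nu\chi(\nu/T)\Big)^{-1}\sum_\nu\chi(\nu/T)\,e(\nu|D|^2)u.$$
Then $\hat u_T(\xi)=\hat u(\xi)$ whenever $|\xi|^2\in\Z$. By (\ref{maj}) and (\ref{disp}), $\|u_T\|_2\lesssim T^{-1/2}$.

Integration by parts gives $|u_T(x)|\lesssim(T+|x|)^{-d-1}$ outside an annulus $\Gamma_T=\{T/C\le|x|\le CT\}$. Hence $\|u_T\|_{L^p(\R^d\setminus\Gamma_T)}\lesssim T^{-1}$. On the annulus, H\"older's inequality and $p\ge\frac{2d}{d+1}$ give
$$\|u_T\|_{L^p(\Gamma_T)}\lesssim T^{d(\frac1p-\frac12)-\frac12}\le1.$$
The annuli $\Gamma_{2^j}$ have bounded overlap. So $w_M=\frac1M\sum_{j=1}^Mu_{2^j}$ satisfies
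$$\|w_M\|_p\lesssim M^{\frac1p-1},\qquad\|w_M\|_2\lesssim M^{-1},$$
and both tend to zero. The function $u-w_M$ is Schwartz, and its Fourier transform vanishes whenever $|\xi|^2\in\Z$. Hence all its periodizations vanish.\done

\noindent{\bf Final remarks}: 1. Let $d\ge3$ and let $f\in L^1\cap L^p$ have vanishing periodizations. It is proved in \cite{K2} that $\|f\|_{p'}\lesssim\|f\|_p$ for $p<\frac{2d}{d+2}$, and it is suggested there that this should hold for all $p\le2$. The inequality implies $\|f\|_2\lesssim\|f\|_p$, so by Theorem 2 it is false for $\frac{2d}{d+1}\le p<2$.

It does hold for $1<p<\frac{10d-6}{5d+2}$. Indeed, Lemma 5 says that $E_L$ maps the real interpolation space $(L^1,L^1\cap L^2)_{2/q,1}$ to $L^q$ for all $q$ near $p'$. By reiteration it maps $(L^1,L^1\cap L^2)_{2/p',p'}$ to $L^{p'}$. This space contains $L^1\cap L^p$, because
$$K(t,u;L^1,L^1\cap L^2)\lesssim\min\big(\|u\|_1,\ t\|u\|_1+K(t,u;L^1,L^2)\big).$$
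Thus (\ref{prog}) holds with $\|u\|_1+\|u\|_p$ in place of $\|u\|_*$. Every $n\equiv2\pmod4$ is a sum of three squares, so the sum in (\ref{prog}) vanishes. Therefore $f$ has norm $O(\|f\|_p)$ in $L^{p'}+L^\infty$. The last step of the proof of Theorem 1, with $p'$ in place of $2$, gives $\|f\|_{p'}\lesssim\|f\|_p$.

\medskip
2. The gap between Theorems 1 and 2 would be closed by a better estimate on the line. If (\ref{two}) held with $T^{1+\epsilon}B^{-2}$ in place of $T^{7/4+\epsilon}B^{-5/2}$, then Sections 2 and 3 would give (\ref{direct}) for every $p<\frac{2d}{d+1}$. We have not been able to prove or disprove such an estimate.

\end{document}
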